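# Embedded states without symmetry breaking in a $\mathcal{PT}$-symmetric binary lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a binary waveguide array with balanced gain and loss can carry bound states in the continuum (BICs) and remain in its unbroken $\mathcal{PT}$ phase. Take any gain/loss rate below the bulk threshold and any finite set of propagation constants inside the bands. We construct a real, arbitrarily weak on-site potential with $1/|j|$ decay whose in-band eigenvalues are exactly these values. The couplings, gain and loss are left unchanged. The Hamiltonian is similar to a self-adjoint operator, so its whole spectrum is real and the power of every beam stays bounded. Neither the decay rate nor the range of gain and loss can be improved.

## I. Introduction

A localized wave whose energy lies in a band of propagating waves normally leaks away. Von Neumann and Wigner [1] showed that an oscillating, slowly decaying potential can stop the leakage and produce a bound state in the continuum (BIC). Their construction was later adapted to waveguide arrays, where algebraically localized states have been observed [2]. For Hermitian periodic lattices, potentials of order $1/|j|$ can embed prescribed eigenvalues [3,4], and sharp constants are known for the uniform lattice [5].

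A $\mathcal{PT}$-symmetric system can have a real spectrum despite gain and loss [6], but localized modes make this property fragile [7]. A BIC can even remove the instability threshold altogether [8].

Several works combine the two subjects. The embedded modes of Refs. [9] belong to the broken phase, and those of Ref. [10] are exceptional points with secular growth. Darboux transformations give solvable examples for continuous complex potentials [11]. The closest result in the unbroken phase is due to Longhi [12]. He found one BIC, at the band center, in a lattice with engineered couplings that is Hermitian outside a finite defect. The reality of the remaining spectrum was checked numerically.

Molina and Kivshar [13] asked what happens when gain and loss extend over a whole binary array and the BIC is created by an on-site potential. They found two outcomes. In the first, the potential cancels the gain and loss on every site, leaving a Hermitian array. In the second, the potential is complex and they report broken $\mathcal{PT}$ symmetry. They concluded that for general envelopes a BIC drives the array through the symmetry-breaking transition.

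In this paper we show that both outcomes can be avoided in the same model. A real decaying potential embeds any finite set of in-band eigenvalues, throughout the unbroken range of the bulk lattice. We also prove that the rest of the spectrum stays real and that no secular growth occurs.

## II. Model

The amplitudes $a_j,b_j$ of the dimers $j\in\mathbb Z$ obey

$$
\begin{aligned}
i\,da_j/dz+(\epsilon^a_j+i\rho)a_j+V_1b_j+V_2b_{j-1}&=0,\\
i\,db_j/dz+(\epsilon^b_j-i\rho)b_j+V_1a_j+V_2a_{j+1}&=0 .
\end{aligned}\tag{1}
$$

We write this as $i\,d\psi/dz+H\psi=0$. The power is $\|\psi\|^2$, and stationary modes satisfy $H\psi=\lambda\psi$. Without the potential,

$$
\lambda^2=V_1^2+V_2^2+2V_1V_2\cos k-\rho^2 .\tag{2}
$$

We group the sites so that $V_1$ is the stronger coupling, and assume

$$
V_1>V_2>0,\qquad |\rho|<V_1-V_2 .\tag{3}
$$

The two bands then form a real set $\Sigma$ that does not contain $0$. For any decaying potential, $\Sigma$ is the essential spectrum and the rest of the spectrum consists of eigenvalues.

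Our potentials are real and mirror symmetric, $\epsilon^a_j=\epsilon^b_{1-j}$. Thus $H$ commutes with $\mathcal{PT}:(a_j,b_j)\mapsto(\bar b_{1-j},\bar a_{1-j})$. For $j\ge1$ and a large integer $L$ we take

$$
\epsilon_j^{a,b}=\epsilon_j\pm\delta_j,\qquad
\epsilon_j=\frac{cW(j)}{x}+w_j,\qquad x=j+L .\tag{4}
$$

Here $c$ is real and $W$ is a real trigonometric polynomial with mean zero on the integers. The real corrections $w_j,\delta_j$ satisfy

$$
w_j=0\ \ (j>L),\quad \delta_1=-\delta_2=\delta,\quad \delta_j=0\ \ (j>2),\quad
|\delta|+\sum_j|w_j|\le K/L .\tag{5}
$$

**Theorem 1.** Assume (3). Let $\Lambda$ be a finite subset of the interior of $\Sigma$, and let $\gamma_0>1/2$. There is a constant $C$ such that, for every sufficiently large $L$, some real mirror-symmetric potential with $|\epsilon_j^{a,b}|\le C/(|j|+L)$ has the following properties.

1. The eigenvalues of $H$ in the interior of $\Sigma$ are exactly the points of $\Lambda$. Their modes are $O(|j|^{-\gamma_0})$.
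2. $H$ is similar to a self-adjoint operator. In particular its spectrum is real, and $\|\psi(z)\|/\|\psi(0)\|$ lies between two positive constants that are independent of $z$ and of the input beam.

The second property needs no fine tuning.

**Theorem 2.** Assume (3) and fix $W$. For every real $c$ outside a finite set and every $K$, there is an $L_0$ such that all potentials (4), (5) with $L\ge L_0$ make $H$ similar to a self-adjoint operator.

### A. An almost real transfer matrix

Put $X_j=(a_j,b_{j-1})^T$. When $\delta_j=0$, the stationary equation is $X_{j+1}=T(\lambda-\epsilon_j)X_j$, where

$$
T(\lambda)=\frac1{V_1V_2}\begin{pmatrix}\lambda^2+\rho^2-V_1^2&-V_2(\lambda+i\rho)\\ V_2(\lambda-i\rho)&-V_2^2\end{pmatrix}.
$$

We have $\det T=1$, $\operatorname{tr}T=2\cos k$ and $\det T'=V_1^{-2}$, with $T'=dT/d\lambda$. The operation $\mathcal{PT}$ acts on $X_1$ as $\Theta X=\sigma_x\bar X$, and $\Theta T(\lambda)\Theta=T(\bar\lambda)^{-1}$.

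**Lemma 1.** Near $\Sigma$ there is an invertible analytic matrix $S(\lambda)$, with real determinant for real $\lambda$, such that

$$
\Theta S(\lambda)Z=S(\bar\lambda)\sigma_z\bar Z\qquad(Z\in\mathbb C^2).\tag{6}
$$

For real $\epsilon$, the matrix $M(\lambda,\epsilon)=S^{-1}T(\lambda-\epsilon)S$ satisfies $M_{11}-M_{22}=O(\epsilon^2)$. Moreover, $\tilde M(\lambda,\epsilon):=\overline{M(\bar\lambda,\epsilon)}$ is $M(\lambda,\epsilon)$ with its diagonal entries exchanged.

*Proof.* Let $s=V_1+V_2\cos k$ and $d=V_1s-\rho^2=(\lambda^2-\rho^2+V_1^2-V_2^2)/2$. Define

$$
N=\begin{pmatrix}-i\rho V_2&d+i\rho\lambda\\ d-i\rho\lambda&i\rho V_2\end{pmatrix},\qquad \chi=V_1\sqrt{s^2-\rho^2}.
$$

Direct multiplication gives

$$
N^2=\chi^2,\qquad \Theta N(\lambda)\Theta=N(\bar\lambda),\qquad
\operatorname{tr}\,[N(\lambda)T(\lambda-\epsilon)]=-i\rho\epsilon^2/V_1 .\tag{7}
$$

By (3), $s>|\rho|$ on $\Sigma$, so $\chi$ and $d$ are positive there.

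Take $(\chi+N)(1,1)^T$ and $(\chi-N)(1,-1)^T$ as the columns of $S$. Their products with $(1,1)$ and $(1,-1)$, respectively, equal $2(\chi+d)\neq0$. They are therefore nonzero eigenvectors of $N$ with eigenvalues $\pm\chi$, and $S$ is invertible.

The second identity in (7) gives (6), and hence the reality of $\det S$. The third gives $M_{11}-M_{22}=-i\rho\epsilon^2/(V_1\chi)$. Finally, (6) and $\Theta T(\lambda)\Theta=T(\bar\lambda)^{-1}$ imply $\tilde M=\sigma_zM^{-1}\sigma_z$. Since $\det M=1$, this is the stated exchange. ∎

From now on $X_j=SZ_j$ and $M=A-\epsilon B+\epsilon^2E$. For real $\lambda$, Lemma 1 shows that $A$ and $B$ are real, each with equal diagonal entries, and that $E_{12},E_{21}$ are real. Thus the recurrence is real except for a diagonal term of order $\epsilon^2$.

### B. Solutions in the oscillating tail

Fix $\lambda_*\in\Sigma$. We work in a half-disc $|\lambda-\lambda_*|<r$ with $y=\operatorname{Im}\lambda>0$. Choose the branch of $k$ with positive imaginary part, and set

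$$
k=k_*+\kappa,\qquad t=\operatorname{Im}\kappa,\qquad \ell=1/|\kappa| ,
$$

where $k_*$ corresponds to $\lambda_*$. Let $\theta=0$ if $\lambda_*$ is an interior point and $\theta=1$ if it is a band edge. By (2),

$$
|\lambda-\lambda_*|\asymp|\kappa|^{1+\theta},\qquad |d\lambda|\asymp|\kappa|^\theta|d\kappa|,\qquad
y\asymp t|\kappa|^\theta\ \text{ if }t<|\kappa|/2 .\tag{8}
$$

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\lambda$, $j$, small $r$ or large $L$. They depend on the corrections only through $K$.

We may rescale the components of $Z$ by real-analytic factors, or exchange them. This preserves Lemma 1 up to an irrelevant sign in (6). Since $T$ is never scalar on $\Sigma$, we can arrange that

$$
A=e^{kJ},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad(\theta=0),\qquad
A=\pm\begin{pmatrix}\cos\kappa&\kappa^{-1}\sin\kappa\\-\kappa\sin\kappa&\cos\kappa\end{pmatrix}\quad(\theta=1).
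$$

We use the weighted norm

$$
|Z|_x=p^{1/2}|Z^{(1)}|+p^{-1/2}|Z^{(2)}|,\qquad p=(|\kappa|+1/x)^\theta .
$$

A matrix $R$ has weighted norm $\asymp|R_{11}|+|R_{22}|+p|R_{12}|+|R_{21}|/p$. Also $|Z|\le p^{-1/2}|Z|_x$ and $|\det(Y,Z)|\le|Y|_x|Z|_x$.

**Lemma 2.** Let $w=\delta=0$, and let $c$ lie outside a finite set that is independent of $\lambda_*$. There is a $\gamma\ge0$, depending on $\lambda_*$, such that, with

$$
\Omega_x=(1+\ell/x)^\gamma e^{-tx},
$$

the recurrence for $Z_j$, $j\geq1$, has solutions $f,g$, analytic in $\lambda$, with the following properties.

(a) $|\det(f_j,g_j)|\asymp1$, $\ |f_j|_x\asymp\Omega_x$, and $|g_j|_x\lesssim1/\Omega_x$.

(b) For $x\ge\ell$, in the weighted norm,
$$
f_j=e^{ikx}[\mathbf c_1+O(\ell/x)],\qquad g_j=e^{-ikx}[\mathbf c_2+O(\ell/x)]+e^{ikx}\mathbf c_3 .
$$
The vectors $\mathbf c_i$ are independent of $j$ and satisfy $|\mathbf c_i|_x\lesssim1$. Both terms of $|\mathbf c_1|_x$ are $\asymp1$.

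(c) $\sum_{j\ge j_0}|f_j|^2\asymp\sum_{j\ge j_0}\Omega_x^2/p$, uniformly in $j_0\geq 1$.

*Proof.* We use the averaging and Levinson methods of Refs. [14]. Related analyses of self-adjoint resonances are given in Refs. [15].

Suppose a step matrix is $A_0+x^{-n}e^{i\omega j}C+\cdots$, where $A_0$ has eigenvalues $e^{\pm i\kappa}$. Changing variables by $1+x^{-n}e^{i\omega j}G$ replaces $C$ by

$$
C+A_0G-e^{i\omega}GA_0
$$

and otherwise affects only higher orders in $1/x$. If $e^{i\omega}\ne1$ and $r$ is small, a unique analytic $G$ makes this expression vanish. In the weighted norm the change of variables is bounded, has a bounded inverse, and equals $1+O(\ell/x)$.

*Interior points.* The conditions $\operatorname{tr}B=(2\cos k)'$, $\operatorname{tr}(A^{-1}B)=0$ and $\det B=V_1^{-2}$ give

$$
B=k'Je^{kJ}+\beta\sigma_x,\qquad
\beta^2=\frac{s^2-\rho^2}{(V_1V_2\sin k)^2},\qquad k'=\frac{dk}{d\lambda}.\tag{9}
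$$

Put $Z_j=e^{(j-1)k_*J}Y_j$. The step matrix for $Y_j$ is

$$
e^{\kappa J}-\epsilon_j\left[k'Je^{\kappa J}+\beta\sigma_xe^{(2j-1)k_*J}\right]+O(\epsilon_j^2).\tag{10}
$$

Remove the oscillating terms of order $1/x$. The remaining coefficient of $1/x$ is $\beta(\lambda)$ times a fixed real matrix that anticommutes with $J$. A constant rotation turns it into $-[\gamma+O(\kappa)]\sigma_z$ with $\gamma\ge0$.

Since $[e^{\kappa J},\sigma_x]=2\sin\kappa\,\sigma_z$, a further change of variables with $\omega=0$ and bounded $G$ makes this coefficient $-\gamma\kappa^{-1}\sin\kappa\,\sigma_z$. The step matrix now agrees, up to $O(x^{-2})$, with the propagator from $x$ to $x+1$ of

$$
dY/dx=(\kappa J-\gamma\sigma_z/x)Y .
$$

With $\zeta=-i\kappa x$, this equation is solved by modified Bessel functions of $\zeta$:

$$
f^0=\sqrt\zeta\,(K_{\gamma+1/2},\,iK_{\gamma-1/2})^T,\qquad
g^0=\sqrt\zeta\,(I_{\gamma+1/2},\,-iI_{\gamma-1/2})^T,\qquad \det(f^0,g^0)=-i .
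$$

*Band edges.* Remove the sign of $A$ by a factor $(\pm1)^j$, and put $A_0=\pm A$. All terms of order $1/x$ oscillate. They are removed by $1+G_j/x$, where $G_j$ has mean zero, is proportional to $c$, and is real for real $\lambda$. The coefficient of $x^{-2}$ becomes

$$
\pm(c^2W^2E-cWBG_j)+G_{j+1}A_0 .
$$

Remove its oscillating part as well. Let $q$ be the $(2,1)$ entry of its mean at $\lambda_*$. By Lemma 1, $q$ is real, and it is proportional to $c^2$. We exclude the finitely many $c$ for which $q=-1/4$ at one of the four edges.

Compare the step matrix with the propagator of $(\phi,\phi')$ for

$$
\phi''=(q/x^2-\kappa^2)\phi .
$$

All entries differ by $O(x^{-2})$, and the $(2,1)$ entries differ by $O(|\kappa|^2x^{-2}+x^{-3})$. The difference is therefore $O(x^{-2})$ in the weighted norm.

Let $\nu=\sqrt{q+1/4}\ne0$ and $\gamma=\operatorname{Re}\nu$. Take $f^0$ and $g^0$ to be the vectors $(\phi,\phi')$ for $\phi=\sqrt xK_\nu(\zeta)$ and $\phi=\sqrt xI_\nu(\zeta)$. Their determinant is $1$.

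*Comparison.* In both cases $\operatorname{Re}\zeta>0$. The standard small- and large-argument expansions [16] give $|f^0|_x\lesssim\Omega_x$ and $|g^0|_x\lesssim1/\Omega_x$. After the rotating frame is undone, they also give the form (b) for $f^0,g^0$. The term $\mathbf c_3$ comes from the $e^{-\zeta}$ term in the expansion of $I_\nu$.

Write a solution of the averaged recurrence as $Y=\alpha f^0+\alpha'g^0$. Then

$$
|\alpha_{j+1}-\alpha_j|\lesssim x^{-2}|Y_j|_x/\Omega_x,\qquad
|\alpha'_{j+1}-\alpha'_j|\lesssim x^{-2}|Y_j|_x\,\Omega_x .
$$

To obtain $f$, impose $(\alpha,\alpha')\to(1,0)$ at infinity. To obtain $g$, impose $\alpha_1=0$ and $\alpha'\to1$. Since $\Omega_x$ decreases and $\sum x^{-2}\le1/L$, the summed equations are contractions in the norms $\sup|Y|_x/\Omega_x$ and $\sup|Y|_x\Omega_x$, respectively. In the averaged variables they give

$$
f=f^0+O(\Omega_x/x),\qquad g=g^0+O\big(1/(L\Omega_x)\big).
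$$

This proves (a), with the lower bound on $f$ following from the determinant. It also proves (b) for $f$.

For $g$ we have $\alpha'=1+O(1/x)$. At the first site with $x\ge1/t$, the coefficient $\alpha$ is $O(1)$. For all $x\ge\ell$ it differs from that value by $O(e^{2tx}/x)$, because $x^{-2}e^{2tx}$ increases for $x\geq1/t$. This proves (b) for $g$.

At interior points (c) follows from (a). At an edge, $|\phi''|\lesssim p^2|\phi|$. On an interval of length $\eta/p$, the function $\phi$ therefore differs from its tangent line by $O(\eta^2)(|\phi|+|\phi'|/p)$. The root mean square of that line over the integer points is $\gtrsim\eta(|\phi|+|\phi'|/p)$. Fix $\eta$ small. Since $|\phi|+|\phi'|/p\asymp p^{-1/2}\Omega_x$ for $f^0$, summing over consecutive intervals proves (c). ∎

## III. Localized states and their properties

### A. The embedded states

We first choose a potential (4), (5) with property 1 of Theorem 1.

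The substitution $(a_j,b_j)\mapsto(\bar a_j,-\bar b_j)$ shows that a real number $-\lambda$ is an eigenvalue exactly when $\lambda$ is an eigenvalue for the opposite potential. We may therefore consider only $\lambda>0$, with both signs of the potential.

Let $\Lambda'$ consist of all positive $\lambda\in\Sigma$ at which $|\cos k|$ takes one of the values it has on $\Lambda$. To each such point assign the frequency $\omega=2\arccos|\cos k|\in(0,\pi]$. Summing over the distinct frequencies, put

$$
W(j)=\sum_\omega c_\omega\sin\omega(j-\tfrac12).\tag{11}
$$

At $\lambda=\lambda_*$, the bracket in (10) is

$$
\Xi_j=k'J+\beta\,[\sigma_x\cos(2j-1)k-\sigma_z\sin(2j-1)k].
$$

If $\lambda\notin\Lambda'$, the mean of $W\Xi$ vanishes. After averaging, the step matrices are $1+O(x^{-2})$, so no nonzero solution decays. Hence $\pm\lambda$ are not eigenvalues.

If $\lambda\in\Lambda'$, the mean is $\pm\gamma\sigma_z$, where $\gamma=|c_\omega\beta|/2$ for $\omega<\pi$ and $\gamma=|c_\pi\beta|$ for $\omega=\pi$. By (9), two points of $\Lambda'$ with the same frequency have different $|\beta|$. We can thus choose the $c_\omega$ so that all these exponents are distinct and exceed $\gamma_0$. After a small common rescaling, $c=1$ is allowed in Lemma 2, and we take $c=1$.

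For $w=\delta=0$, the comparison argument of Lemma 2 applies at $\kappa=0$ with pure powers as model solutions. It gives two solutions $Y_j$ of the form

$$
(L/x)^\gamma[\mathbf e+O(1/L)],\qquad (x/L)^\gamma[\mathbf e^\perp+O(1/L)].
$$

Here $\mathbf e,\mathbf e^\perp$ are the two coordinate vectors. Reversing the sign of the potential exchanges them.

Now restore the corrections, and let $Z$ be the solution decaying on the right. Its $\mathcal{PT}$ image decays on the left. By (6), the two match exactly when $\sigma_z\bar Z_1$ is parallel to $Z_1$. This is the single real condition

$$
\Phi:=\operatorname{Re}\frac{\mathbf e^\perp\cdot Z_1}{\mathbf e\cdot Z_1}=0 .
$$

Write $\Phi^\pm_\lambda$ for the two signs of the potential. Without corrections, $\Phi_\lambda^\pm=O(1/L)$.

Both reference solutions are of order one for $j\le L+1$. By variation of constants, $w_j$ changes $\Phi^+_\lambda$ at first order by $w_j(L/x)^{2\gamma}\,\mathbf e^\perp\!\cdot\Xi_j\mathbf e$. For $\delta=0$ we obtain

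$$
\Phi_\lambda^\pm(w)=\Phi_\lambda^\pm(0)+\sum_{j\le L}w_j\Big(\frac Lx\Big)^{2\gamma}\big[\varsigma k'\pm\beta\cos(2j-1)k\big]+O(L^{-2}),\tag{12}
$$

where the sign $\varsigma\in\{1,-1\}$ depends only on $\lambda$.

Suppose first that $\cos k\ne0$ on $\Lambda'$. The half-sums and half-differences of (12) have kernels $\varphi_i(j)$ that are nonzero multiples of

$$
(L/x)^{2\gamma}\qquad\text{and}\qquad(L/x)^{2\gamma}\cos(2j-1)k .
$$

Their Gram matrix $\mathcal G_{ii'}=L^{-1}\sum_{j\le L}\varphi_i(j)\varphi_{i'}(j)$ has a positive definite limit. Indeed, different frequencies become orthogonal, and distinct powers are linearly independent on $[1,2]$.

Put $w_j=L^{-2}\sum_i\tau_i\varphi_i(j)$ for $j\le L$. We require

$$
\Phi_\lambda^\pm=0\ \text{ if }\pm\lambda\in\Lambda,\qquad \Phi_\lambda^\pm=1/L\ \text{ otherwise}.
$$

By (12), these equations read $\mathcal G\tau=\mathbf b_L+O(1/L)$. The vector $\mathbf b_L$ is independent of $\tau$ and bounded in $L$. The error is continuous in $\tau$ and uniform on bounded sets. For large $L$, Brouwer's theorem gives a solution in a ball whose radius is independent of $L$. Thus (5) holds with a fixed $K$.

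If $\cos k=0$ at a point of $\Lambda'$, its half-difference has zero kernel, and we use $\delta$ instead. The term $\delta_j$ replaces $\rho$ by $\rho-i\delta_j$ in dimer $j$. It changes the product of the first two step matrices by

$$
-i\delta\,[A,F]+O(L^{-2}),\qquad F=S^{-1}(\partial_\rho T)S .\tag{13}
$$

Here $F_{11}-F_{22}=\operatorname{tr}(N\partial_\rho T)/\chi=-2is/\chi$. At $\cos k=0$ we have $A^2=-1$, and both off-diagonal entries of $[A,F]$ equal $2is\sin k/\chi$. Hence $\Phi_\lambda^\pm$ changes by $\pm2\delta s\sin k/\chi+O(L^{-2})$.

This half-difference therefore responds to $\delta$ and not to $w$. The other conditions respond to $\delta$ with bounded coefficients. With $\delta=\tau_0/L$, the linear system is block triangular with a bounded inverse, and the same fixed-point argument applies.

This proves property 1. Theorem 1 now follows from Theorem 2, which we prove next.

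### B. The rest of the spectrum

Even in a Hermitian lattice, a $1/|j|$ potential can push infinitely many levels out of the bands [17]. We must show that no such level, and no resonance, produces a nonreal eigenvalue. We return to a half-disc of Sec. II B and to a general potential (4), (5). Define

$$
\mathcal N=\sum_{j\ge1}\Omega_x^2/p .
$$

**Lemma 3.** There are sequences $Z_j,\tilde Z_j$ $(j\geq1)$, analytic in $\lambda$, such that $S(\lambda)Z_j$ and $S(\bar\lambda)\overline{\tilde Z_j}$ solve the stationary equation at $\lambda$ and $\bar\lambda$, respectively. They satisfy $Z_j=f_j$ for $j>L$, and

$$
|Z_1|_{L+1}\asymp\Omega_{L+1},\qquad \sum|Z_j|^2\asymp\mathcal N,\qquad \sum|\tilde Z_j-Z_j|^2\lesssim\mathcal N/L^2 .\tag{14}
$$

Put $(u,v)=(L^{-\theta/2}Z_1^{(1)},L^{\theta/2}Z_1^{(2)})$, and define $(\tilde u,\tilde v)$ likewise. Then

$$
|(\tilde u,\tilde v)-(u,v)|\lesssim|(u,v)|/L .\tag{15}
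$$

*Proof.* First let $\delta=0$. By Lemma 2(a), the uncorrected propagator from $x'$ back to $x\le x'$ has weighted norm $\lesssim\Omega_x/\Omega_{x'}$.

The correction $w$ changes the step matrices by a total weighted norm $\lesssim\sum|w_j|/p$. This sum is at most $K/L$ at an interior point and at most $K\min(\ell/L,2)$ at an edge. By Gronwall's inequality, the propagator bound persists. The backward continuation $Z$ of $f$ then satisfies

$$
|Z_j-f_j|_x\lesssim\Omega_x\sum|w_n|/p .
$$

Fix a large constant $C_0$. There are two cases.

- If $\theta=0$ or $\ell\le L/C_0$, this error is a small multiple of $\Omega_x$. Lemma 2 gives the first two relations in (14). At an edge, Lemma 2(b) also shows that both terms of $|Z_1|_{L+1}$ are $\asymp\Omega_{L+1}$.
- If $\theta=1$ and $\ell>L/C_0$, then $p\asymp1/L$ and $\Omega_x\asymp\Omega_{L+1}$ for $L<x\le3L$. The propagators on this interval are bounded, and so are their inverses, since they have determinant one. The same two relations follow, using Lemma 2(c) with $j_0=L+1$.

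By Lemma 1, $\tilde M-M$ is diagonal and $O(x^{-2})$. It is therefore $O(x^{-2})$ in the weighted norm as well. Variation of constants from infinity gives a solution $\tilde Z$ of the recurrence with $\tilde M$ such that

$$
|\tilde Z_j-Z_j|_x\lesssim\Omega_x/x .
$$

This proves the last relation in (14). It also gives (15) directly when $p\asymp L^{-\theta}$ at $j=1$. In the remaining case, an edge with $\ell\le L/C_0$, it gives (15) for each component separately.

Finally, $\delta$ affects only $j=1,2$. It changes $Z_2,\tilde Z_2$ by a relative amount $O(1/L)$ in the Euclidean norm. At an edge, $[A,F]_{21}=A_{21}(F_{11}-F_{22})=O(\kappa^2)$. Thus (13) is $O(1/L)$ in the weighted norm in all cases, and $Z_1,\tilde Z_1$ change by $O(\Omega_{L+1}/L)$ in that norm. These changes preserve (14) and (15). ∎

The solution at $\lambda$ that decays on the left is the $\mathcal{PT}$ image of the solution at $\bar\lambda$ that decays on the right. By (6), its value at $j=1$ is $\sigma_z\tilde Z_1$. Hence $\lambda$ is an eigenvalue exactly when

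$$
D=\tilde uv+\tilde vu
$$

vanishes.

**Lemma 4.** For small $r$ and large $L$,

$$
|D|\gtrsim y\mathcal N .\tag{16}
$$

With a fixed choice of sign, the analytic function $m=\pm(v\tilde v-u\tilde u)/D$ satisfies

$$
\operatorname{Im}m\asymp y\mathcal N\,(|u|^2+|v|^2)/|D|^2 .\tag{17}
$$

*Proof.* Two stationary solutions at $\lambda$ and $\lambda^\circ$ obey the bilinear Green identity

$$
V_2\left[\det(X_{j+1},X^\circ_{j+1})-\det(X_j,X_j^\circ)\right]=(\lambda-\lambda^\circ)(a_ja_j^\circ+b_jb_j^\circ).\tag{18}
$$

Set the potential to zero and let both spectral parameters tend to $\lambda_*$. Then (18) shows that the symmetric form $aa^\circ+bb^\circ$ equals

$$
Q(Z,Z^\circ)=V_2\det S\,\det(BZ,AZ^\circ).
$$

This form is real by Lemma 1. Its determinant is $(V_2\det S/V_1)^2>0$, so it is definite.

Now sum (18) over $j\ge1$ for the two solutions of Lemma 3. By (14), the right side is

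$$
2iy\Big[\sum Q(Z_j,\bar Z_j)+O(|\kappa|+1/L)\,\mathcal N\Big].
$$

The left side is $-V_2\det S(\lambda)\,\Delta+O(y|Z_1||\tilde Z_1|)$, where

$$
\Delta=u\bar{\tilde v}-v\bar{\tilde u}.
$$

The functions $p$ and $\Omega_x$ vary by bounded factors over the first $(|\kappa|+1/L)^{-1}$ sites. Hence $|Z_1||\tilde Z_1|\lesssim(|\kappa|+1/L)\mathcal N$. It follows that, with a fixed sign,

$$
\Delta=\pm iy\mathcal N_1\,[1+O(|\kappa|+1/L)],\qquad 0<\mathcal N_1\asymp\mathcal N .
$$

Expanding both sides verifies the algebraic identity

$$
\operatorname{Im}\left[(v\tilde v-u\tilde u)\bar D\right]=-\operatorname{Im}\left[\Delta\,(\bar u\tilde u+\bar v\tilde v)\right].
$$

By (15), its right side has a fixed sign and modulus $\asymp y\mathcal N(|u|^2+|v|^2)$. Its left side has modulus $\lesssim|D|(|u|^2+|v|^2)$. This gives (16), and division by $|D|^2$ gives (17). ∎

Cover $\Sigma$ by finitely many discs $|\lambda-\lambda_*|<r/4$, with $r$ chosen for each center as in Lemma 4. By (16) and $\mathcal{PT}$ symmetry, they contain no nonreal eigenvalue when $L$ is large.

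Outside these discs the unperturbed resolvent is $O(1/(1+|\lambda|))$. The potential has norm $O(1/L)$, so the resolvent of $H$ obeys the same bound there. Therefore the spectrum of $H$ is real.

### C. Bounded power

A real spectrum alone does not exclude secular growth. We use the following criterion [18]: a bounded operator $H$ with real spectrum is similar to a self-adjoint operator if both $H$ and $H^\dagger$ satisfy

$$
\sup_{y>0}\ y\int_{\operatorname{Im}\lambda=y}\|(H-\lambda)^{-1}h\|^2\,|d\lambda|\le C\|h\|^2\qquad\text{for all }h .\tag{19}
$$

Spatial reflection turns $H$ into $H^\dagger$, which is the same array with $-\rho$. Our estimates hold for both signs of $\rho$, with the same values of $q$. It is therefore enough to prove (19) for $h$ supported on the sites of $X_j$ with $j\ge1$. We denote its values there by $h_j\in\mathbb C^2$.

The region outside the discs contributes a bounded amount to (19), so we restrict the integral to one disc. From here on $L$ is fixed and constants may depend on it. We may then replace $x$ by $j$ in our estimates, and $|u|^2+|v|^2\asymp\ell^{2\gamma}$.

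Continue $g$ from $j>L$ as a solution of the corrected recurrence. Lemma 2(a) and the expansions in Lemma 2(b) then hold for the pair $Z,g$.

Let $\psi_\pm$ be the solutions decaying on the right and on the left. The Green function is the product of $\psi_-$ at the smaller site and $\psi_+$ at the larger site, divided by a Wronskian of modulus $\asymp|D|$. Taking determinants at $j=1$ shows that, on the right half-line, $\psi_-$ corresponds to $O(|D|)\,g+O(1)\,Z$. Consequently

$$
\|(H-\lambda)^{-1}h\|\lesssim\|\Gamma h\|+\mathcal N^{1/2}|D|^{-1}|\psi_+\cdot h| .\tag{20}
$$

Here the dot product is bilinear, and $\Gamma$ is the half-line kernel built from $g$ at the smaller site and $Z$ at the larger site.

*Preliminary bounds.* Define

$$
\hat h(k)=\sum_je^{ikj}h_j,\qquad \mathcal A(\ell)=\sum_j\min(1,\ell/j)\,|h_j| .
$$

Hilbert's inequality for the kernel $1/\max(n,j)$ gives

$$
\sum_{R=1,2,4,\dots}\mathcal A(R)^2/R\lesssim\|h\|^2 .\tag{21}
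$$

Let $\mathcal F$ be the part of the integration line on which $t<|\kappa|/2$. We claim that

$$
\sup_{\xi\in\mathbb R}\int_{\mathcal F}\frac{t\,|d\kappa|}{|1-e^{i(k-\xi)}|^2}\lesssim1 .\tag{22}
$$

Reduce $\xi-k_*$ to $[-\pi,\pi]$. Where $|\xi-k_*|\ge2|\kappa|$, (8) bounds the integrand by a multiple of $y|d\lambda|/|\lambda-\lambda_*|^2$. Elsewhere $|\lambda-\lambda(\xi)|\lesssim|\kappa|^\theta|k-\xi|$, where $\lambda(\xi)$ is the real band value. The integrand is then $\lesssim y|d\lambda|/|\lambda-\lambda(\xi)|^2$. Both expressions have integral at most $\pi$, which proves (22).

The function $|\hat h(k)|^2$ is bounded by the Poisson integral of its boundary values. Also, each shell $R\le\ell<2R$ has $\kappa$-length $\lesssim1/R$. Thus (21) and (22) give

$$
\int_{\mathcal F}\left(|\hat h(k)|^2+\mathcal A(\ell)^2\right)|d\kappa|\lesssim\|h\|^2 .\tag{23}
$$

*The first term of (20).* By Lemma 2(a), the kernel of $\Gamma$ is $O(\ell^\theta e^{-t|j-n|})$. Off $\mathcal F$ this gives $\|\Gamma\|\lesssim\ell^{1+\theta}\asymp1/|\lambda-\lambda_*|$, which suffices for (19).

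On $\mathcal F$, insert Lemma 2(b) for the factor at the summation site $n>\ell$. This yields

$$
\begin{aligned}
\ell^{-\theta}|(\Gamma h)_j|\lesssim{}&\Big|\sum_{n<j}e^{ik(j-n)}h_n\Big|+\Big|\sum_{n>j}e^{ik(n-j)}h_n\Big|+|h_j|\\
&+e^{-tj}|\hat h(k)|+\sum_ne^{-t|j-n|}\min(1,\ell/n)|h_n| .
\end{aligned}
$$

The last sum collects the sites $n\le\ell$ and the errors $O(\ell/n)$. For the $\mathbf c_3$ term we wrote $\sum_{n<j}e^{ikn}h_n$ as $\hat h(k)$ minus its tail.

By (8), $y\ell^{2\theta}|d\lambda|\asymp t|d\kappa|$ on $\mathcal F$. The two convolutions therefore contribute $O(\|h\|^2)$ to (19), by Plancherel's theorem and (22), and so does $|h_j|$. The last two terms have norm $\lesssim t^{-1/2}(|\hat h(k)|+\mathcal A(\ell))$ and are controlled by (23).

*The second term of (20).* Put $d\mu=\operatorname{Im}m\,|d\lambda|$. By (17), we must bound

$$
\int\ell^{-2\gamma}|\psi_+\cdot h|^2\,d\mu .
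$$

Lemma 2 gives

$$
\ell^{-\gamma}|\psi_+\cdot h|\lesssim\sum_{j\le\ell}j^{\theta/2-\gamma}|h_j|+\ell^{\theta/2-\gamma}\left(\mathcal A(\ell)+|\hat h(k)|\right).\tag{24}
$$

The set $\{\ell\ge R\}$ lies in a disc $|\lambda-\lambda_*|\le r'$, where $r'\asymp R^{-1-\theta}$ and $r'\le r/4$. It is empty unless $y\le r'$.

The function $\operatorname{Im}m$ is positive and harmonic. Apply the Poisson formula in the half-disc of radius $2r'$ centered at $\lambda_*+iy$, followed by Harnack's inequality. This gives

$$
\mu\{\ell\ge R\}\lesssim r'\operatorname{Im}m(\lambda_*+ir').
$$

By (16) and (17), the right side is $\lesssim\ell^{2\gamma}/\mathcal N$, evaluated at $\lambda_*+ir'$. At that point $\ell\asymp R$ and $\mathcal N\gtrsim\ell^{2\gamma}\sum_{j\le R}j^{\theta-2\gamma}$. Hence, uniformly in $y$ and $R\ge1$,

$$
\mu\{\ell\ge R\}\sum_{j\le R}j^{\theta-2\gamma}\lesssim1 .\tag{25}
$$

The weighted Hardy inequality [19] states that, for $d_j\geq0$,

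$$
\int\Big(\sum_{j\le\ell}d_j|h_j|\Big)^2d\mu\le4\|h\|^2\sup_{R\ge1}\Big[\mu\{\ell\ge R\}\sum_{j\le R}d_j^2\Big].
$$

Together with (25), it controls the first term of (24).

By (25), the measure $\ell^{\theta-2\gamma}d\mu$ gives each shell $R\le\ell<2R$ a mass $\lesssim1/R$. So (21) controls the term with $\mathcal A$. It also controls the term with $\hat h$ off $\mathcal F$, because $|\hat h(k)|\lesssim\mathcal A(\ell)$ there.

On $\mathcal F$ we have $\mathcal N\gtrsim\ell^\theta/t$, and hence $y\mathcal N\gtrsim1$. Equations (16) and (17) then give

$$
\ell^{\theta-2\gamma}d\mu\lesssim\frac{\ell^\theta|d\lambda|}{y\mathcal N}\lesssim|d\kappa|,
$$

so (23) controls the remaining term.

This proves (19) and completes the proofs of Theorems 2 and 1. ∎

### D. Limits of the construction

*The decay rate cannot be improved.* Suppose the potential, real or complex, is $o(1/|j|)$. In the interior of $\Sigma$, the matrix $T(\lambda)$ is conjugate to a rotation. As in the Hermitian case [4], a suitable norm then gives $\|X_{j+1}\|\ge[1-o(1/j)]\|X_j\|$. Every nonzero solution satisfies $\|X_j\|\ge j^{-o(1)}$, so none is normalizable.

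*The range of gain and loss cannot be improved.* Suppose $\rho\ne0$ and $|\rho|\ge|V_1-V_2|$, and let the potential tend to zero. Distant translates of $H$ converge strongly to the periodic Hamiltonian $H_0$, so $\|e^{iHz}\|\ge\|e^{iH_0z}\|$. The Bloch matrix of $H_0$ at $k=\pi$ is

$$
\begin{pmatrix}i\rho&V_1-V_2\\V_1-V_2&-i\rho\end{pmatrix}.
$$

It either has nonreal eigenvalues or is a nonzero nilpotent matrix. By continuity in $k$, the norm $\|e^{iH_0z}\|$ is unbounded in $z$. Thus no decaying potential has property 2 of Theorem 1.

## IV. Conclusions

Creating BICs in the binary array of Ref. [13] requires neither cancelling the gain and loss nor breaking $\mathcal{PT}$ symmetry. A real, arbitrarily weak index modulation embeds any finite set of in-band propagation constants while all beams keep bounded power. This is possible precisely when the bulk lattice is strictly below its threshold, and the $1/|j|$ decay is optimal.

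The mechanism is the equal detuning of the two strongly coupled waveguides in each dimer. It makes the transfer matrices real up to a summable diagonal term, and mirror symmetry prevents that term from producing complex levels. Only the exact localization needs tuning. Changing the corrections within (5) may destroy a BIC, but it leaves the array in the unbroken phase.

The results concern the infinite array, and we have not computed $L_0$ or the constant in the power bound. Whether infinitely many BICs can coexist with bounded power for a decaying on-site potential is not settled here.
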